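# A Counting Argument for the Combined Search and Encoding of Seeds

Claude

*Autonomous unpublished manuscript*

## Abstract

Many randomised data structures store $n$ seeds, each found by trial and error. The Consensus algorithm of Lehmann, Sanders, Walzer and Ziegler (ESA 2025) finds such seeds and packs them into $\mathrm{OPT}+\varepsilon n+\mathcal O(\log n)$ bits, using $\mathcal O(1/\varepsilon)$ times the optimal expected number of trials. Its analysis estimates long compositions of non-linear maps that describe the survival of a branching process.

We show that no survival probability needs to be computed. A backtracking search abandons a successful seed only after trying every choice for the next one. Counting these trials gives a linear inequality, and the bound $\mathcal O(1/\varepsilon)$ is then a geometric series.

Together with a birthday bound for repeated seeds, this gives a short, self-contained proof of the whole theorem for the unchanged algorithm, with explicit constants and a weaker requirement on the seed length.

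## 1 Introduction

A randomised construction that may fail is usually repeated with new *seeds* until it works, and the working seed is kept. Lehmann, Sanders, Walzer and Ziegler [5] ask how cheaply many such seeds can be found and stored. With $[n]:=\{1,\dots,n\}$, their model is as follows.

**Definition 1 (Seed Search and Encoding Problem, SSEP [5]).** Fix $p_1,\dots,p_n\in(0,1]$. An algorithm may inspect independent random variables $B^{(i)}_s\sim\mathrm{Ber}(p_i)$, where $i\in[n]$ and $s\in\mathbb N_0$. It must output a bitstring $M$ that determines seeds $S_1,\dots,S_n$ with $B^{(i)}_{S_i}=1$ for every $i$.

The costs are the length $|M|$ and the number $T_i$ of inspections made for each index $i$. The benchmarks, shown in [5] to be lower bounds in expectation, are

$$M^{\mathrm{OPT}}=\sum_{i=1}^n\log_2(1/p_i)\qquad\text{and}\qquad T_i^{\mathrm{OPT}}=1/p_i .$$

The main theorem of [5] says that a depth-first search called *full Consensus* comes close to both at once. This paper gives a simpler proof of that theorem.

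### 1.1 Existing Strategies for Analysing the Search

**Iterating a Recurrence.** The only earlier proof we know is the original one [5], which grew out of Ziegler's thesis [8]. It starts with a version of the search on an infinite tree, in which all trials are independent. The probability $q_i$ of completing a partial solution from index $i$ satisfies $q_i=1-(1-p_iq_{i+1})^{k_i}$, where $k_i$ is the number of choices at that index. The main step is the estimate $q_i=\Omega(\varepsilon)$, obtained by carrying second-order bounds through blocks of $\Theta(1/\varepsilon)$ composed maps. A coupling, a symmetry argument and a step limit then transfer the result to the actual algorithm. More recently, Rosch and Ziegler [7] use a logarithmic form of the same recurrence, with $k_i=2$, to analyse compressed static functions.

**General Survival Bounds.** Survival probabilities can also be estimated by fractional linear functions, as in Agresti [1], or by electrical networks, as in Lyons [6]. The sum in (4) below is of the kind these methods produce. We reach it by counting and use neither method.

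**Searching Random Structures.** Backtracking in random trees has been studied by Karp and Pearl [3] and by Cator and Don [2], among others. Closest in spirit to our argument is the treatment of the phase transition in random graphs by Krivelevich and Sudakov [4], who compare the queries of a depth-first search with its positive answers.

### 1.2 The Counting Argument

**Theorem 2 (Main result of [5], informal version of Theorem 3).** *Let $\varepsilon\le 1$ and all $p_i$ be at least inverse polynomial in $n$. With high probability, full Consensus solves the SSEP in $M^{\mathrm{OPT}}+\varepsilon n+\mathcal O(\log n)$ bits, with $\mathcal O(T_i^{\mathrm{OPT}}/\varepsilon)$ expected inspections for index $i$. Every seed can be read from a fixed window of $M$.*

**Intuition.** Suppose that every index has success probability $p$ and offers $k=2^\varepsilon/p$ choices. Let $a_i$ be the expected number of successes the search sees at index $i$. All but one of these are abandoned later. Abandoning one takes $k$ inspections at index $i+1$, and a fraction $p$ of all inspections succeed in expectation. Hence $a_{i+1}\ge 2^\varepsilon(a_i-1)$. The search stops at its first success at index $n$, so $a_n\le1$. Working backwards gives

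$$a_i\le 1+2^{-\varepsilon}+2^{-2\varepsilon}+\dots=\mathcal O(1/\varepsilon).$$

This calculation works equally well for unequal $p_i$ and replaces the entire branching process analysis.

It remains to show that the search is unlikely to inspect a variable twice. Here we keep two ideas of [5, Section 4]: comparing with a search whose trials are independent, and using the symmetry of an exhausted part of the search tree. We state the outcome as one inequality, which bounds the failure probability by the expected number of inspections. This removes the need for an infinite tree, a coupling construction or a step limit.

### 1.3 Overview of the Paper

Section 2 describes the algorithm and states the theorem. Sections 3 and 4 contain the complete proof, which relies on no cited result. Section 5 concludes. Appendix A adds an optional improvement to the seed length.

## 2 The Consensus Algorithm

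Fix $p_1,\dots,p_n\in(0,1]$, an overhead $\varepsilon>0$ and a seed length $w\in\mathbb N$. We identify $w$-bit strings with integers. Put $L_0:=0$ and, for $i\in[n]$,

$$L_i:=\Big\lceil \varepsilon i+\sum_{j=1}^i\log_2(1/p_j)\Big\rceil,\qquad \ell_i:=L_i-L_{i-1},\qquad k_i:=2^{\ell_i}. \tag{1}$$

**A Forest of Bitstrings.** The *nodes of layer* $i\in[n]$ are the bitstrings of length $w+L_i$. Nodes of different layers count as different even if their strings agree. For $i<n$, the children of a node are its $k_{i+1}$ extensions in layer $i+1$. The *seed* of a node consists of its last $w$ bits. A node of layer $i$ with seed $s$ is *open* if $B^{(i)}_s=1$.

**The Search.** Full Consensus traverses this forest depth-first, taking roots and siblings in lexicographic order. It inspects each node it arrives at and descends only from open nodes. It returns the first open node it finds in layer $n$ as $M$. If it runs out of nodes, it returns $\bot$.

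This is Algorithm 2 of [5]. There a node is written $\sigma_0\circ\dots\circ\sigma_i$, with fragments of lengths $w,\ell_1,\dots,\ell_i$.

Call a node *reachable* if all its proper ancestors are open. A *solution* is an open reachable node of layer $n$. A string $x$ is *left of* a string $y$ if they differ at a position that both have, and $x$ has a $0$ at the first such position. This relation is transitive, and the order of the search gives

$$x\text{ is inspected}\iff x\text{ is reachable and no solution is left of }x. \tag{2}$$

An inspected node is a *repeat* if a node with the same layer and seed was inspected before it. Let $E$ be the event that the run has no repeat. Let $T_i$ be the number of inspected nodes in layer $i$, and let $T:=\sum_i T_i$.

**Theorem 3 (Performance of Full Consensus).** *Let $b_i:=(1+3/\varepsilon)/p_i$.*

1. *If $E$ occurs, the run solves the SSEP. Its output has length $|M|=\lceil M^{\mathrm{OPT}}+\varepsilon n+w\rceil$, and $S_i$ is the $w$-bit substring at offset $L_i=\ell_1+\dots+\ell_i$.*
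2. *$\Pr[E]\ge 1-2^{-w/2}\sum_{i=1}^n b_i$, and $\mathbb E[T_i\mid E]\le b_i/\Pr[E]$ for all $i\in[n]$.*
3. *Let $c>0$ be a constant. If $p_1,\dots,p_n,\varepsilon\in(n^{-c},1]$ and $w\ge(2+6c)\log_2 n$, then $\Pr[E]\ge1-4n^{-c}$ and $\mathbb E[T_i\mid E]=\mathcal O(T_i^{\mathrm{OPT}}/\varepsilon)$ for all $i\in[n]$.*

Parts 1 and 3 contain the formal main theorem of [5], which assumes $w\ge(2+7c)\log_2 n$.

## 3 Analysis of Idealised Consensus

*Idealised Consensus* is the same search on the same finite forest, except that every node has its own independent coin. The coin makes a node of layer $i$ open with probability $p_i$. Seeds, repeats, $E$ and $T_i$ are defined as before, and (2) still holds.

**Lemma 4 (Counting).** *Idealised Consensus satisfies $\mathbb E[T_i]\le b_i$ for all $i\in[n]$.*

*Proof.* Let $A_i$ be the number of inspected open nodes in layer $i$, and let $a_i:=\mathbb E[A_i]$. Whether a node is inspected is settled before its coin is read. Summing over the nodes of layer $i$ therefore gives $a_i=p_i\,\mathbb E[T_i]$, an instance of Wald's identity.

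Let $i<n$. The search moves on from an open node of layer $i$ to another node of that layer only after inspecting all $k_{i+1}$ children of the first. So in every run

$$T_{i+1}\ge k_{i+1}(A_i-1). \tag{3}$$

Taking expectations gives $a_i\le 1+a_{i+1}/(p_{i+1}k_{i+1})$. Since $a_n\le1$, this unrolls to

$$a_i\le 1+\sum_{j=i+1}^n\ \prod_{h=i+1}^{j}\frac1{p_hk_h}. \tag{4}$$

By (1), $L_j-L_i\ge\varepsilon(j-i)+\sum_{h=i+1}^j\log_2(1/p_h)-1$. The product in (4) is thus at most $2\cdot2^{-\varepsilon(j-i)}$, and

$$p_i\,\mathbb E[T_i]=a_i\le 1+\frac{2}{2^\varepsilon-1}\le1+\frac{2}{\varepsilon\ln 2}\le 1+\frac3\varepsilon.\qquad\blacksquare$$

## 4 Analysis of Full Consensus

We first show that idealised runs rarely contain a repeat. The theorem will follow because a run without repeats is equally likely in both models.

**Lemma 5 (Birthday Bound).** *Idealised Consensus satisfies $\Pr[\neg E]\le 2^{-w/2}\,\mathbb E[T]$.*

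*Proof.* Fix $t\in\mathbb N$ and a node $v=y\circ s$ with seed $s$. Let $F_v$ be the event that $v$ is inspected and $T=t$. Let $\mathcal L$ be the set of nodes, in any layer, that are left of $y$. Let $R$ be the set of seeds of the inspected nodes of $\mathcal L$ in the layer of $v$. An earlier node with the same layer and seed as $v$ lies in $\mathcal L$, so $v$ can be a repeat only if $s\in R$.

For $m\in\{0,1\}^w$, define a map $\varphi$ that fixes all nodes outside $\mathcal L$. On a node in $\mathcal L$, it XORs $m$ onto positions $|y|+1,\dots,|y|+w$, ignoring positions the node does not have. The first $|y|$ bits are untouched, so $\varphi$ permutes $\mathcal L$ within each layer. It is an automorphism of the forest, because children of nodes in $\mathcal L$ lie in $\mathcal L$, and parents of nodes in $\mathcal L$ lie in $\mathcal L$ or are prefixes of $y$.

Move the coin of every node $x$ to $\varphi(x)$. This is a probability-preserving bijection on outcomes. Reachable nodes and solutions move along with the coins.

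Suppose $F_v$ holds before the move. Then $\mathcal L$ contains no solution by (2), so the move leaves the set of solutions unchanged. By (2) again, the same nodes are inspected outside $\mathcal L$. Inside $\mathcal L$, exactly the reachable nodes are inspected, both before and after the move. Hence $F_v$ still holds, and $R$ has become $R\oplus m$.

This shows $\Pr[F_v,\ s\in R]\le\Pr[F_v,\ s\oplus m\in R]$. Averaging over $m$ gives

$$\Pr[F_v,\ v\text{ is a repeat}]\le 2^{-w}\,\mathbb E\big[|R|\,\mathbf 1_{F_v}\big]\le t\,2^{-w}\Pr[F_v]. \tag{5}$$

Since $\sum_v\Pr[F_v]=t\Pr[T=t]$, a union bound over $v$ yields

$$\Pr[\neg E,\ T=t]\le\min\{1,\ t^2\,2^{-w}\}\Pr[T=t]\le t\,2^{-w/2}\Pr[T=t].$$

Summing over $t$ proves the lemma. $\blacksquare$

*Proof of Theorem 3.*

**Part 1.** A run that returns $\bot$ inspects all $2^{w+L_1}>2^w$ nodes of layer $1$, so it has a repeat. On $E$, the output $M$ is therefore a solution. It has length $w+L_n=\lceil M^{\mathrm{OPT}}+\varepsilon n+w\rceil$. Its prefix in layer $i$ is open, and the seed of that prefix is the $w$-bit substring of $M$ at offset $L_i$.

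**Part 2.** Describe a run by its sequence of inspected nodes and their answers. In either model, a given run without repeats prescribes the values of distinct independent variables. Its probability is $\prod_i p_i^{A_i}(1-p_i)^{T_i-A_i}$ in both. Consequently, $\Pr[E]$ and $\mathbb E[T_i\mathbf 1_E]$ are the same for full and idealised Consensus. Lemmas 4 and 5 now give

$$\mathbb E[T_i\mathbf 1_E]\le b_i\qquad\text{and}\qquad\Pr[\neg E]\le2^{-w/2}\sum_{i=1}^n b_i .$$

The run whose first $n$ inspections all succeed has no repeat. Thus $\Pr[E]\ge p_1\cdots p_n>0$, and we may divide the first bound by $\Pr[E]$.

**Part 3.** Here $b_i\le4/(\varepsilon p_i)\le4n^{2c}$ and $2^{-w/2}\le n^{-1-3c}$, so $\Pr[\neg E]\le4n^{-c}$. If $n^c\ge8$, it follows that $\mathbb E[T_i\mid E]\le 8\,T_i^{\mathrm{OPT}}/\varepsilon$. For the finitely many smaller $n$, $\Pr[E]\ge n^{-cn}$ is bounded below in terms of $c$ alone. $\blacksquare$

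## 5 Conclusion

The running time of Consensus follows from inequality (3), which holds in every run: each abandoned success is paid for by a full set of inspections in the next layer. Unequal success probabilities need no separate treatment, and rounding the fragment lengths costs a factor of two. By Lemma 5, the same expectation also controls the failure probability.

**Future Work.** Inequality (4) holds for arbitrary fragment lengths. It may therefore help in choosing a different overhead for each index when inspections have different costs, a direction suggested in [5].

## A Notes on Shorter Seeds

This appendix is not needed for Theorem 3. It uses the counting argument a second time to sharpen the failure bound.

**Corollary 6.** *Full Consensus satisfies $\Pr[\neg E]\le2^{-w}\sum_i b_i^2$. In particular, part 3 of Theorem 3 holds for $w\ge(1+5c)\log_2 n$, with $16n^{-c}$ in place of $4n^{-c}$.*

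*Proof.* As before, we may work in the idealised model. In (5), $|R|$ is at most the number of nodes inspected before $v$ in its layer. Summing the first inequality of (5) over $t$ and $v$ gives

$$\Pr[\neg E]\le2^{-w}\sum_{i=1}^n\mathbb E\Big[\binom{T_i}{2}\Big].$$

Now condition on the run up to and including any given inspection, and count only later inspections. Wald's identity, inequality (3) and $A_n\le1$ all remain valid for these counts. By the proof of Lemma 4, each inspection is therefore followed by at most $b_i$ further inspections in layer $i$ in expectation. Counting each pair at its earlier member gives $\mathbb E\big[\binom{T_i}2\big]\le b_i\,\mathbb E[T_i]\le b_i^2$.

The second statement follows as in part 3, using $\sum_i b_i^2\le16n^{1+4c}$. $\blacksquare$
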